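\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\oCH}{\overline{CH}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\tors}{{\mathrm{tors}}}
\newcommand{\by}{\xrightarrow}
\newcommand{\tr}[1]{{}^t\!#1}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{Divided powers and symmetric classes on abelian varieties}
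\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kahn's theorem that the \'etale Chow ring of an abelian variety over a separably closed field has canonical divided powers, after inverting the exponential characteristic and dividing by $2$-torsion. Under multiplication by $-1$ this ring splits into a torsion-free part and a divisible part, and the rest is elementary algebra. We also construct integral Deninger-Murre projectors directly, and show that they can always be chosen self-conjugate, which answers a question of Kahn.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a separably closed field $k$ of exponential characteristic $p$. For $l\neq p$ the $l$-adic cohomology of $A$ is an exterior algebra, so its even part has divided powers. These operations do not lift to the Chow ring. Engel, de Gaay Fortman and Schreieder \cite[Th.~1.1]{EGS} showed that $\Theta^c/c!$ is not an integral algebraic class on a very general principally polarised complex abelian variety, for $g\ge 4$ and $2\le c\le g-1$. Over non-closed fields, Esnault \cite[Rem.~4.1]{esnault} had already found an obstruction on abelian surfaces. The Pontryagin product behaves better: Moonen and Polishchuk \cite{MP} constructed divided powers for it.

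Kahn \cite{kahn} discovered that the intersection product also behaves well if one passes to the \'etale Chow groups $CH^i_\et(A)=H^{2i}_\et(A,\Z(i))$. Following him, put
\[\oCH^*_\et(A)=CH^*_\et(A)[1/p]\,/\,{}_2CH^*_\et(A)[1/p],\]
where ${}_2M$ is the kernel of multiplication by $2$ on $M$. Recall that a \emph{divided power structure} on an ideal $I$ of a commutative ring $R$ consists of maps $\gamma_n:I\to R$ ($n\ge 0$), with values in $I$ for $n\ge1$, such that for $x,y\in I$ and $\lambda\in R$:
\begin{enumerate}
\item $\gamma_0(x)=1$ and $\gamma_1(x)=x$;
\item $\gamma_n(\lambda x)=\lambda^n\gamma_n(x)$;
\item $\gamma_n(x+y)=\sum_{r+s=n}\gamma_r(x)\gamma_s(y)$;
\item $\gamma_m(x)\gamma_n(x)=\binom{m+n}{m}\gamma_{m+n}(x)$;
\item $\gamma_n(\gamma_m(x))=\frac{(mn)!}{(m!)^n\,n!}\gamma_{mn}(x)$ for $m\ge 1$.
\end{enumerate}
By (1) and (4), $n!\,\gamma_n(x)=x^n$.

Write $n_A$ for multiplication by $n$ on $A$, and $\sigma=(-1)_A^*$. We call an element of $\oCH^*_\et(A)$ \emph{symmetric} if it is the image of an element of $CH^*_\et(A)[1/p]$ fixed by $\sigma$. Our aim is a simple proof of the main theorem of \cite{kahn} (Theorem 1.2 there), in the following form.

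\begin{thm}\label{main}
a) The ideal $\oCH^{>0}_\et(A)$ of $\oCH^*_\et(A)$ has a unique divided power structure for which the divided powers of symmetric elements are symmetric. The map $\gamma_n$ sends $\oCH^i_\et(A)$ to $\oCH^{ni}_\et(A)$.\\
b) For every homomorphism of abelian varieties $f:A\to B$, the pull-back $f^*$ commutes with the $\gamma_n$.
\end{thm}

The uniqueness in a) makes the structure canonical, and identifies it with Kahn's (Remark \ref{same}).

The only earlier proof that we know is that of \cite{kahn}. It first lifts the Chow-K\"unneth projectors of Deninger and Murre \cite{DM} to integral ones. This takes a computation of Hochschild cohomology for the monoid of multiplications, a study of elliptic curves, a deformation argument, the connectedness of the moduli space of principally polarised abelian varieties, and Zarhin's trick. The divided powers are then defined on the pieces of an integral Beauville decomposition.

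We use only the involution $\sigma$. It acts by $-1$ on the torsion of $CH^*_\et(A)[1/p]$, and by $+1$ on the reduction of this ring modulo any integer. It follows that
\[\oCH^*_\et(A)=(\text{symmetric, torsion-free})\oplus(\text{antisymmetric, divisible}).\]
On each summand there is only one candidate for $\gamma_n$. The identities (1)--(5) hold because such a ring is a quotient of a torsion-free one. The whole proof is in \S\S\ref{s2} and \ref{s3}. Its inputs are the exact sequence for reduction modulo $m$ and the structure of $H^*_\et(A,\Z/m)$. It needs no correspondences, no weight argument and no information on rational Chow groups.

As in \cite[Cor.~1.3 and 1.4]{kahn}, the theorem has two consequences. Let $\ell$ be the class of the normalised Poincar\'e bundle on $A\times\hat A$, and let $*$ denote the Pontryagin product.

\begin{cor}\label{fourier}
The correspondence $e^\ell=\sum_n\gamma_n(\ell)$ defines a lift $\sF_A:\oCH^*_\et(A)\to\oCH^*_\et(\hat A)$ of Beauville's Fourier transform \cite{beauville}, and
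\begin{itemize}
\item[(i)] $\sF_{\hat A}\circ\sF_A=(-1)^g\sigma$;
\item[(ii)] $\sF_A(x*y)=\sF_A(x)\,\sF_A(y)$ and $\sF_A(xy)=(-1)^g\sF_A(x)*\sF_A(y)$;
\item[(iii)] $\sF_B\circ f_*=\hat f^*\circ\sF_A$ and $\sF_A\circ f^*=\hat f_*\circ\sF_B$ for an isogeny $f:A\to B$.
\end{itemize}
\end{cor}

\begin{cor}\label{pont}
For the Pontryagin product, the kernel of the degree map $\oCH^*_\et(A)\to\Z[1/p]$ has a canonical divided power structure.
\end{cor}

Integral Fourier transforms were related to divided powers in \cite{MP,BG}. Rosas-Soto studied them for \'etale Chow groups in \cite{rs2}, and integral \'etale Chow-K\"unneth decompositions in \cite{rs1}. On the need to divide by $2$-torsion, see \cite[Th.~3.11]{MP} and \cite[Rem.~1.5]{kahn}.

Although the integral projectors are no longer needed for Theorem \ref{main}, they are of independent interest, and they too have a short construction.

\begin{defn}\label{dmdef}
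A \emph{DM system} on $A$ is a family $(\pi^j)_{0\le j\le 2g}$ of orthogonal idempotents with sum $1$ in the ring of correspondences $CH^g_\et(A\times A)[1/p]$, such that $n_A^*\circ\pi^j=n^j\pi^j$ for all $j$ and all $n\in\Z$ (with $0^0=1$).
\end{defn}

A DM system lifts the rational projectors of \cite{DM}, and so induces the K\"unneth projectors in cohomology (see \S\ref{s5}). These are therefore the \'etale integral DM projectors of \cite[Def.~1.6]{kahn}.

\begin{thm}\label{proj}
a) There is a DM system on $A$. Any two are conjugate by a unit $1+x$ with $2x=0$.\\
b) Given DM systems on $A$ and $B$ and a homomorphism $f:A\to B$, we have $2(\pi^j_A\circ f^*-f^*\circ\pi^j_B)=0$ for all $j$.\\
c) There is a DM system on $A$ such that $\tr{\pi^j}=\pi^{2g-j}$ for all $j$.
\end{thm}

This is \cite[Th.~1.7]{kahn}, except that c) is proved there only for principally polarised $A$; the general case is asked for in \cite[\S B.2]{kahn}. Our proof, in \S\S\ref{s5} and \ref{s6}, replaces the cocycle and deformation arguments by the fact that $H^1$ generates the cohomology ring. We do not treat the results of \cite{kahn} on abelian schemes or on the functor $h^1$.

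\subsection*{Sources of the ideas}
The description of the torsion, the divisibility of $x^n$ by $n!$, and the method of checking identities inside a torsion-free subgroup all appear in \cite{kahn}. So do the first lifting of the projectors in \S\ref{s5} and the symmetrisation device at the end of \S\ref{s6}. We prove again what we use, and no result of \cite{kahn} enters the proofs. Separating symmetric from antisymmetric classes is classical for line bundles \cite{mumford}, and for rational cycles \cite{beauville}. That $h^1(A)$ generates the rational motive of $A$ goes back to Shermenev and K\"unnemann; see \cite{kunnemann}.

\section{Symmetric and antisymmetric classes}\label{s2}

From now on we write
\[C^i(A)=CH^i_\et(A)[1/p],\qquad C(A)=\bigoplus_{i\ge0}C^i(A),\qquad R(A)=\oCH^*_\et(A),\]
and omit $A$ when possible. The ring $C$ is commutative and $C^0=\Z[1/p]$. We fix a compatible system of roots of unity in $k$ and drop Tate twists from \'etale cohomology.

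We need two standard facts. Let $m\ge1$ be prime to $p$. First, on the \'etale site $\Z(i)/m$ is quasi-isomorphic to $\mu_m^{\otimes i}$, compatibly with products \cite[Lecture 10]{MVW}, \cite[Th.~1.5]{GL}. This gives exact sequences, natural in $A$,
\begin{equation}\label{kummer}
H^{2i-1}_\et(A,\Z/m)\by{\ \beta\ }C^i\by{\ m\ }C^i\longrightarrow H^{2i}_\et(A,\Z/m),
\end{equation}
whose last arrows form a ring homomorphism. Second, $H^*_\et(A,\Z/m)$ is the exterior algebra on the free $\Z/m$-module $H^1_\et(A,\Z/m)=\Hom({}_mA(k),\Z/m)$ \cite[Th.~15.1]{milne}. In particular, $n_A^*$ acts on $H^j_\et(A,\Z/m)$ by $n^j$.

\begin{lemma}\label{three}
a) If $x\in C$ is torsion, then $\sigma x=-x$.\\
b) If $x\in C$, then $x-\sigma x\in mC$ for every $m\ge1$.\\
c) If $x\in C^{>0}$, then $x^n\in n!\,C$ for every $n\ge 1$.
\end{lemma}

\begin{proof}
As $p$ is invertible in $C$, only integers $m$ prime to $p$ matter. By \eqref{kummer}, the $m$-torsion of $C$ is a quotient of the odd cohomology, where $\sigma=-1$. This is a). Also by \eqref{kummer}, $C/mC$ is a subring of the even cohomology, where $\sigma=1$. This is b).

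For c), let $m$ be the prime-to-$p$ part of $n!$. The image of $x$ in the exterior algebra is a sum of monomials $w_j$ of positive even degree. They commute and have square zero, so $(\sum w_j)^n=n!\sum_{j_1<\dots<j_n}w_{j_1}\cdots w_{j_n}=0$. Hence $x^n\in mC=n!\,C$.
\end{proof}

Let $C_\pm=\Ker(\sigma\mp1)\subseteq C$, and let $R_\pm$ be the image of $C_\pm$ in $R$. These are graded subgroups, and $R_+$ is the subring of symmetric elements.

\begin{prop}\label{split}
We have $R=R_+\oplus R_-$, and this is a $\Z/2$-grading of the ring $R$. The group $R_+$ is torsion-free and the group $R_-$ is divisible.
\end{prop}

\begin{proof}
By Lemma \ref{three} a),
\begin{equation}\label{two}
(C_+)_\tors=C_+\cap C_-={}_2C.
\end{equation}
So $R_+=C_+/(C_+)_\tors$ is torsion-free, and $R_+\cap R_-=0$.

Let $x\in C$ and $m\ge1$. We claim that
\begin{equation}\label{anti}
x-\sigma x=my\quad\text{for some }y\in C_-.
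\end{equation}
Indeed, $x-\sigma x=2mz$ for some $z\in C$ by Lemma \ref{three} b). Applying $1+\sigma$ shows that $z+\sigma z\in C_+$ is torsion. By \eqref{two} it is killed by $2$, so $y=2z$ lies in $C_-$.

Take $m=2$ in \eqref{anti}. Then $\sigma(x-y)=(x-2y)+y=x-y$, so $C=C_++C_-$. If $x\in C_-$, then \eqref{anti} with $2m$ in place of $m$ reads $2x=2my$. Thus $x=my$ in $R_-$, which is therefore divisible. Finally, the decomposition is a $\Z/2$-grading because $\sigma$ is a ring automorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

What remains is a statement about rings.

\begin{lemma}\label{alg}
Let $R=R_+\oplus R_-$ be a commutative ring with a $\Z/2$-grading, such that $R_+$ is torsion-free and $R_-$ is divisible. Let $I=J\oplus R_-$ be an ideal, with $J\subseteq R_+$. Suppose that $a^n\in n!\,J$ for all $a\in J$ and $n\ge1$. Then $I$ has a unique divided power structure with $\gamma_n(J)\subseteq J$ for $n\ge1$. It is determined by identity \textup{(3)} and the formulas, for $n\geq 1$,
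\begin{equation}\label{formulas}
\begin{aligned}
\gamma_n(a)&=\text{the unique }a'\in J\text{ with }n!\,a'=a^n&&(a\in J),\\
\gamma_n(b)&=(n!)^{n-1}c^n\text{ for any }c\in R_-\text{ with }n!\,c=b&&(b\in R_-).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first formula is forced by $n!\,\gamma_n(a)=a^n$, and the second by $\gamma_n(n!\,c)=(n!)^n\gamma_n(c)=(n!)^{n-1}c^n$. This proves uniqueness.

For existence, we cover $R$ by a torsion-free ring. The group $V=\Hom(\Q,R_-)$ is a $\Q$-vector space and an $R_+$-module. The map $V\to R_-$, $v\mapsto v(1)$, is onto because $R_-$ is divisible. Define a commutative product on $S=R_+\oplus V$ by this module structure and by
\[vw=v(1)w(1)\in R_+\qquad(v,w\in V).\]
Associativity needs checking only for three elements $u,v,w$ of $V$. There it follows from the equality $u(1)w(q)=u(q)w(1)$ for $q\in\Q$, whose two sides lie in the torsion-free group $R_+$ and agree after multiplication by the denominator of $q$. So $S$ is a torsion-free ring, and $a+v\mapsto a+v(1)$ is a surjective ring homomorphism $S\to R$. Its kernel $K\subseteq V$ has square zero. The preimage of $I$ is the ideal $\tilde I=J\oplus V$.

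In $S\otimes\Q$, the maps $\gamma_n(x)=x^n/n!$ satisfy (1)--(5). For $n\ge1$ they send $J$ into $J$ by hypothesis, and $V$ into $\tilde I$ since $\gamma_n(v)=(v/n!)\,v^{n-1}$. By (3) they preserve $\tilde I$. For $x\in\tilde I$ and $z\in K$ we have $z^2=0$, so
\[\gamma_n(x+z)=\gamma_n(x)+\gamma_{n-1}(x)\,z\equiv\gamma_n(x)\pmod K.\]
The $\gamma_n$ therefore descend to $I=\tilde I/K$, together with the identities (1)--(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R=R(A)$, decomposed as in Proposition \ref{split}. Since $R^0=\Z[1/p]$ lies in $R_+$, we have $R^{>0}=J\oplus R_-$ with $J=R_+^{>0}$. For $a\in J$, Lemma \ref{three} c) shows that $a^n$ is divisible by $n!$ in $R$, hence in its direct summand $J$. So Lemma \ref{alg} applies. The formulas \eqref{formulas} show that $\gamma_n$ multiplies degrees by $n$. This proves a).

A homomorphism $f:A\to B$ commutes with multiplication by $-1$. Hence the graded ring homomorphism $f^*$ sends $R_\pm(B)$ into $R_\pm(A)$. It then respects (3) and the formulas \eqref{formulas}, which proves b).
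\end{proof}

\begin{rk}\label{same}
In \cite[\S10]{kahn} a DM system is used to write a class $x$ as a sum of components $x_s$ with $\sigma x_s=(-1)^sx_s$, and $\gamma_n(x_s)$ is defined as an element of the component of index $ns$. If $\sigma x=x$, the $x_s$ with $s$ odd are killed by $2$. So the canonical divided powers of \cite{kahn} preserve symmetric elements, and they coincide with ours by uniqueness.
\end{rk}

\section{Proofs of Corollaries \ref{fourier} and \ref{pont}}\label{s4}

From here on we also use proper push-forwards on the groups $C^i$, with the projection and base change formulas \cite{ayoub,CD}, and the isomorphism $C(A)\otimes\Q\simeq CH^*(A)\otimes\Q$ \cite[Th.~2.6]{kahn12}. Since $R_+$ is torsion-free, \emph{two symmetric elements are equal as soon as they are equal in $CH^*(A)\otimes\Q$}. Products preserve symmetric elements, and so do pull-backs and push-forwards by homomorphisms.

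The class $\ell$ is symmetric on $A\times\hat A$. Hence so is $e^\ell$, which is a finite sum lifting the Chern character of the Poincar\'e bundle. We put $\sF_A(x)=p_{2*}(p_1^*x\cdot e^\ell)$. The identity
\begin{equation}\label{point}
p_{1*}e^\ell=(-1)^g[0]
\end{equation}
holds in $CH^*(A)\otimes\Q$ \cite[Prop.~3 and its Cor.~2]{beauville}. Both sides are symmetric, so it holds in $R(A)$. The rest is the usual formal argument, using $e^{x+y}=e^xe^y$ and Theorem \ref{main} b).

Let $\alpha:A\times A\to A$ be the addition. On $A\times A\times\hat A$ we have $p_{13}^*\ell+p_{23}^*\ell=(\alpha\times1)^*\ell$. So $\sF_{\hat A}\circ\sF_A$ is given by the correspondence
\[p_{12*}(\alpha\times1)^*e^\ell=\alpha^*p_{1*}e^\ell=(-1)^g\alpha^*[0].\]
As $\alpha^*[0]$ is the graph of $-1$, we get (i).

For any homomorphism $f:A\to B$, we have $(f\times1)^*\ell_B=(1\times\hat f)^*\ell_A$ in $\Pic(A\times\hat B)$. Taking exponentials gives $\sF_B\circ f_*=\hat f^*\circ\sF_A$, the first formula of (iii). Apply it to $\alpha$, whose dual is the diagonal of $\hat A$. Since $\sF_{A\times A}(x\times y)=\sF_A(x)\times\sF_A(y)$, we get the first formula of (ii). The two remaining formulas follow from these, applied to $\hat f$ and $\hat A$, by the inversion formula (i). This proves Corollary \ref{fourier}.

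By (i) and (ii), $\sF_A$ is a ring isomorphism from $(R(A),*)$ to $(R(\hat A),\cdot)$. The component of $\sF_A(x)$ in $R^0(\hat A)=\Z[1/p]$ is the degree of $x$. So the kernel of the degree corresponds to $R^{>0}(\hat A)$, and Corollary \ref{pont} follows from Theorem \ref{main}.\qed

\section{Torsion correspondences}\label{s5}

Let $\Corr(A,B)=C^{g}(A\times B)$, where $g=\dim A$; composition is written as a product. Put $H^j(A)=\prod_{l\ne p}H^j_\et(A,\Z_l)$. These are free modules over $\prod_{l\neq p}\Z_l$, and $H^*(A)$ is the exterior algebra on $H^1(A)$. An element of $\Corr(A,B)$ induces a linear map $H^*(A)\to H^*(B)$ of degree $0$, which we denote by the same letter. A torsion correspondence induces zero, but it is described by a map of degree $-1$, as follows (compare \cite[\S5]{kahn}).

\begin{lemma}\label{tors}
The torsion subgroup of $\Corr(A,B)$ is identified with the group of linear maps $H^*(A)\to H^*(B)\otimes\Q/\Z$ of degree $-1$. Composing a torsion correspondence with any correspondence $z$, on either side, amounts to composing this map with the action of $z$ on cohomology.
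\end{lemma}

\begin{proof}
Let $X=A\times B$. In the limit over $m$, the maps $\beta$ of \eqref{kummer} give a surjection $H^{2g-1}(X)\otimes\Q/\Z\to C^g(X)_\tors$. Its kernel is the direct sum over $l\neq p$ of the groups $H^{2g-1}_\et(X,\Z(g))\otimes\Q_l/\Z_l$. These vanish for every smooth projective $X$ over a separably closed field \cite[Prop.~3.1]{RS}. (The reason is that a class is defined over a finitely generated field, whereas $H^{2g-1}_\et(X,\Q_l(g))$ has weight $-1$.)

By the K\"unneth formula and Poincar\'e duality, the rule $h\mapsto(a\mapsto p_{2*}(p_1^*a\cup h))$ identifies $H^{2g-1}(X)\otimes\Q/\Z$ with the group of maps of degree $-1$. The last assertion holds because $\beta$ commutes with pull-backs, with push-forwards and with multiplication by elements of $C$.
\end{proof}

In particular, a product of two torsion correspondences is zero. Moreover, a torsion correspondence $t$ satisfies $\sigma t=-t\sigma$, so that
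\begin{equation}\label{comm}
\text{a torsion correspondence commuting with $\sigma$ is killed by $2$.}
\end{equation}

We now recall the theorem of Deninger and Murre \cite[Th.~3.1]{DM}. There is a unique family $(\Pi^j)_{0\le j\le 2g}$ in $\Corr(A,A)\otimes\Q$ with sum $1$ such that $n_A^*\Pi^j=n^j\Pi^j$ for all $n\in\Z$, and it consists of orthogonal idempotents. Thus $n_A^*=\sum_jn^j\Pi^j$. Comparing coefficients of powers of $n$, we see that:
\begin{itemize}
\item $\Pi^0=0_A^*$, and $\Pi^j$ acts on cohomology as the projector onto $H^j(A)$;
\item $\Pi^j_Af^*=f^*\Pi^j_B$ for a homomorphism $f:A\to B$;
\item $\tr{\Pi^j}=\Pi^{2g-j}$, since $\tr{(n_A^*)}\,n_A^*=n^{2g}$ for $n\neq0$.
\end{itemize}

Write $\Pi^j=z/m$ with $z\in\Corr(A,A)$ and $m$ prime to $p$. The class of $z$ in $H^{2g}(A\times A)$ is $m$ times a K\"unneth projector, so $z$ is divisible by $m$ by \eqref{kummer}. Hence $\Pi^j$ lifts to $\Corr(A,A)$. Since the torsion ideal of this ring has square zero, we may choose the lifts to be orthogonal idempotents $e_0,\dots,e_{2g}$ with sum $1$ (see e.g.\ \cite[Lemma 5.4]{jannsen}). We fix such a choice.

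\section{Proof of Theorem \ref{proj}}\label{s6}

We write $n^*$ for $n_A^*$.

\subsection{Existence}

\begin{lemma}\label{eigen}
Each $\Pi^d$ has a lift $u_d\in\Corr(A,A)$ such that $n^*u_d=n^du_d$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
For $d=0$ take $u_0=0_A^*$. It is idempotent, and $n^*u_0=u_0n^*=u_0$.

For $d=1$ take $u_1=(1-u_0)e_1$. The correspondence $t=(n^*-n)u_1$ is torsion and satisfies $t=te_1$. As a map of degree $-1$, it thus takes its values in $H^0(A)\otimes\Q/\Z$. Therefore
\[t=u_0t=(1-n)\,u_0(1-u_0)e_1=0.\]

For $d\ge2$, let $\delta:A\to A^d$ be the diagonal and put
\[\mu=\delta^*u_1^{\otimes d}\in\Corr(A^d,A).\]
Then $n^*\mu=\delta^*(n^*u_1)^{\otimes d}=n^d\mu$. Hence $\Pi^d\mu=\mu$ rationally, and $t=\mu-e_d\mu$ is torsion. On $H^1(A)^{\otimes d}\subseteq H^d(A^d)$, the map $\mu$ is the cup-product onto the free module $H^d(A)$. So there is a linear map $s:H^*(A)\to H^*(A^d)$ of degree $0$, vanishing outside $H^d(A)$, such that $\mu s=e_d$ on cohomology.

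The map $s$ need not come from a correspondence. However, by Lemma \ref{tors}, the composite $ts$ does define a torsion element $x\in\Corr(A,A)$, with $xe_d=x$. Put $u_d=e_d+x$. The correspondence $y=(n^*-n^d)u_d$ is torsion and satisfies $y=ye_d$, and
\[y\mu=(n^*-n^d)(\mu-t+x\mu)=(n^*-n^d)(x\mu-t).\]
As maps of degree $-1$, we obtain $y=y\mu s=(n^*-n^d)(xe_d-ts)=0$.
\end{proof}

The element $u=\sum_du_de_d$ is congruent to $1$ modulo torsion, so it is a unit. By the lemma, $n^*u=u\sum_dn^de_d$. The idempotents $\pi^d=ue_du^{-1}$ therefore satisfy $n^*=\sum_dn^d\pi^d$, and form a DM system.

\subsection{Uniqueness and functoriality}\label{uniq}

Let $(\pi^j)$ and $(\rho^j)$ be two families of orthogonal idempotents with sum $1$ which lift $(\Pi^j)$, and suppose that
\[\sum_j(-1)^j\pi^j=\sigma=\sum_j(-1)^j\rho^j.\]
This holds for any two DM systems. The element $w=\sum_j\rho^j\pi^j$ is congruent to $1$ modulo torsion, commutes with $\sigma$, and satisfies $w\pi^j=\rho^jw$. By \eqref{comm}, $w=1+x$ with $2x=0$. This completes the proof of a).

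In b), the difference $\pi_A^jf^*-f^*\pi_B^j$ vanishes rationally and commutes with $\sigma$. So it is killed by $2$, again by \eqref{comm}.

\subsection{Self-conjugate systems}

We may assume $g\ge1$. Let $(\pi^j)$ be a DM system and put $\rho^j=\tr{\pi^{2g-j}}$. We do not yet know that $(\rho^j)$ is a DM system. But it lifts $(\Pi^j)$ and $\tr{\sigma}=\sigma$, so \S\ref{uniq} applies. We get $w=\sum_j\rho^j\pi^j=1+x$, with $2x=0$ and $\rho^j=w\pi^jw^{-1}$. The formula for $w$ shows that $\tr{w}=w$, that is, $\tr{x}=x$.

Let $x_j=x\pi^j$. By Lemma \ref{tors}, $x_0=0$, and for $1\le j\le 2g$
\[\tr{x_j}=\rho^{2g-j}x=x\pi^{2g+1-j}=x_{2g+1-j}.\]
So the unit $v=1+\sum_{j=g+1}^{2g}x_j$ satisfies $\tr{v}\,v=w$. By Lemma \ref{tors} once more,
\[vn^*-n^*v=\sum_{j=g+1}^{2g}(n^j-n^{j-1})\,x_j=0,\]
because $n^j-n^{j-1}$ is even for $j\ge2$. Hence the $\tilde\pi^j=v\pi^jv^{-1}$ form a DM system. Finally,
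\[\tr{\tilde\pi^{2g-j}}=(\tr{v})^{-1}\rho^j\;\tr{v}=(\tr{v})^{-1}w\,\pi^jw^{-1}\;\tr{v}=v\pi^jv^{-1}=\tilde\pi^j,\]
which proves c).\qed

\end{document}
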